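\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}^{\times}}
\newcommand{\E}{\mathop{\mathbb{E}}}
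\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Averages of multiplicative actions over small balls in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finitely generated multiplicative actions of the integers of a number field, under a unique ergodicity hypothesis, equidistribute in almost all small balls, with a power saving for the exceptional set. This strengthens an ergodic theorem of Donoso, Le, Moreira and Sun for the Gaussian integers. From this result, and from the construction that shows its sharpness, we obtain:
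\begin{enumerate}[label=(\roman*)]
\item convergence of the ergodic averages along every F{\o}lner sequence of positive density, and in every sector of subpolynomial width;
\item a Matom\"aki--Radziwi{\l}{\l} theorem for the Gaussian integers, and the exact range of translates of a square in which Wirsing's theorem holds;
\item a negative answer to a question of Frantzikinakis and Host: there is a completely multiplicative $f\colon\N\to\{-1,1\}$ for which $N^{-2}\sum_{1\le m,n\le N}f(m^3+2n^3)$ has no limit.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Wirsing theorems in small regions}

A function $f$ on $\N$, or on the non-zero elements of a domain, is \emph{completely multiplicative} when $f(mn)=f(m)f(n)$ for all $m$ and $n$. By Wirsing's theorem \cite{Wi}, every bounded real-valued function of this kind on $\N$ has a mean value. Matom\"aki and Radziwi{\l}{\l} \cite{MR1} proved that the mean is already attained, up to a small error, in almost all intervals of length $H$, however slowly $H$ grows. In \cite{MR2} they bounded the proportion of exceptional intervals by a negative power of $H$.

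Donoso, Le, Moreira and Sun \cite{DLMS} carried Wirsing's theorem to the Gaussian integers $\G=\Z[\ii]$. Write $\G^*=\G\setminus\{0\}$, and write $\E_{n\in\Phi}$ for the average over a finite set $\Phi$. They work with \emph{dilated F{\o}lner sequences} $\Psi_N=\G^*\cap t_NU$, where $t_N\to\infty$ and $U\subset\C$ is Jordan measurable with positive area. Call $f\colon\G^*\to\C$ \emph{admissible} if it is bounded and completely multiplicative, $f(\ii)=1$, and its values at primes have only finitely many arguments. The last condition is automatic for real $f$. Their Theorem~C states that for admissible $f$ and dilated $(\Psi_N)$,
\begin{equation}\label{eq:DLMS}
\lim_{N\to\infty}\E_{n\in\Psi_N}f(n)=P(f):=\prod_p\frac{|p|^2-1}{|p|^2-f(p)},
\end{equation}
where $p$ runs over the Gaussian primes up to units.

They asked whether the Matom\"aki--Radziwi{\l}{\l} theorem holds in this setting \cite[Question 5.6]{DLMS}. They also asked whether convergence survives when a square of side $2N$ is moved a distance $N^{1+\epsilon}$ from the origin \cite[Question 5.5]{DLMS}. The first answer is yes, with the inner limit read as an upper limit, and the second is no.

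\begin{Maintheorem}\label{thm:A}
Let $\Psi_N=\G^*\cap t_NU$ be a dilated F{\o}lner sequence.
\begin{enumerate}[label=(\roman*)]
\item For every admissible $f$ and every F{\o}lner sequence $(\Phi_H)$ in $(\G,+)$,
\[
\lim_{H\to\infty}\limsup_{N\to\infty}\E_{z\in\Psi_N}\Big|\E_{n\in z+\Phi_H}f(n)-P(f)\Big|=0.
\]
\item Let $z_N\in\G$. If $|z_N|\le t_N^{1+o(1)}$, then $\E_{n\in z_N+\Psi_N}f(n)\to P(f)$ for every admissible $f$. Otherwise these averages have no limit for some admissible $f\colon\G^*\to\{0,1\}$.
\end{enumerate}
\end{Maintheorem}

The closest earlier result is due to Ku\'s \cite{Ku}. Under non-pretentiousness and non-degeneracy hypotheses, he treats almost all annular sectors whose thickness tends to infinity. His error term is measured against the whole annulus, so that result localizes in the radial direction only.

The work \cite{DLMS} was prompted by a question of Frantzikinakis and Host \cite{FH}: does $\E_{1\le m,n\le N}f(P(m,n))$ converge whenever $f\colon\N\to\R$ is bounded and completely multiplicative and $P\in\Z[x,y]$ is homogeneous and positive on $\N^2$? It does for products of linear forms \cite{FH} and for $m^2+n^2$ \cite[Theorem A]{DLMS}. The obstruction behind Theorem~\ref{thm:A}(ii) shows that in general it does not.

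\begin{Maintheorem}\label{thm:B}
Let $P\in\Z[x,y]$ be homogeneous and positive on $\N^2$, with an irreducible factor of degree at least $3$. Then there is a completely multiplicative $f\colon\N\to\{0,1\}$ such that $\E_{1\le m,n\le N}f(P(m,n))$ has no limit. If $P$ is an irreducible cubic form, there is also such an $f\colon\N\to\{-1,1\}$.
\end{Maintheorem}

Both counterexamples prescribe $f$ at primes that are larger than the number of terms in the average. Klurman \cite{Kl} used this device for polynomials in one variable.

\subsection{Ergodic averages along \texorpdfstring{$\Omega(\NN(n))$}{Omega(N(n))} in uniquely ergodic systems}

Let $\Omega$ count prime factors with multiplicity. Bergelson and Richter \cite{BR} showed that in a uniquely ergodic system $(X,T)$ every sequence $(T^{\Omega(n)}x)$ is equidistributed. The same holds along $\Omega(m^2+n^2)$ \cite[Theorem D]{DLMS}. C\'espedes and Donoso \cite{CD} proved a version for the ideals of a number field, ordered by norm. Qi and Zheng \cite{QZ} treated the norms of these ideals, and also irreducible binary cubic forms. Burgin and Giannitsi \cite{BG} proved equidistribution along the Gaussian $\Omega$ function in sectors of radius $N$ and angle $N^{-o(1)}$.

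We allow much more general averaging sets. Let $K$ be a number field of degree $d$, let $\OO$ be its ring of integers, and put $\OO^*=\OO\setminus\{0\}$. Let $\NN(n)$ be the absolute value of the norm of $n$. Let $B_N$ be the set of $n\in\OO$ all of whose conjugates have modulus at most $N$. Functions of $n\in\OO^*$ are given the value $0$ at $n=0$.

\begin{definition}\label{def:ample}
A sequence $(\Phi_N)$ of finite subsets of $\OO$ is an \emph{ample F{\o}lner sequence} if there are $R_N\ge H_N\to\infty$ such that
\[
\Phi_N\subset B_{R_N},\qquad \max_{h\in B_{H_N}}\frac{|(\Phi_N+h)\triangle\Phi_N|}{|\Phi_N|}\to0,\qquad |\Phi_N|\ge R_N^d\,H_N^{-o(1)}.
\]
\end{definition}

Every F{\o}lner sequence that fills a positive proportion of a sequence of balls $B_{R_N}$ is ample, and so are the sectors above; see Example~\ref{ex:ample}.

\begin{Maintheorem}\label{thm:C}
Let $(X,T)$ be uniquely ergodic with invariant measure $\mu$, and let $(\Phi_N)$ be an ample F{\o}lner sequence in $\OO$. For every $F\in C(X)$, uniformly in $x\in X$,
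\[
\lim_{N\to\infty}\E_{n\in\Phi_N}F\big(T^{\Omega(\NN(n))}x\big)=\int_XF\dd\mu .
\]
\end{Maintheorem}

\subsection{The main theorem}

Let $\P$ be the set of prime elements of $\OO$. Let $\tau$ be a homomorphism from $(\OO^*,\times)$ to the semigroup of continuous self-maps of a compact metric space $X$. Call a map $T$ \emph{divergent} if there is a set of pairwise non-associate, totally positive primes $p$ with $\tau(p)=T$ and $\sum1/\NN(p)=\infty$. Total positivity is vacuous when $K$ has no real embedding.

\begin{Maintheorem}\label{thm:D}
Suppose that $\tau(\P)$ is finite and that exactly one Borel probability measure $\mu$ on $X$ is invariant under all divergent maps. Let $F\in C(X)$.
\begin{enumerate}[label=(\roman*)]
\item For every $\epsilon>0$ there are $\kappa>0$ and $H_0$ such that, for all $x\in X$ and $H_0\le H\le N$,
\[
\Big|\Big\{z\in B_N:\ \Big|\E_{n\in z+B_H}F(\tau(n)x)-\int_XF\dd\mu\Big|>\epsilon\Big\}\Big|\le H^{-\kappa}|B_N|.
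\]
\item Along every ample F{\o}lner sequence, $\E_{n\in\Phi_N}F(\tau(n)x)\to\int_XF\dd\mu$ uniformly in $x\in X$.
\end{enumerate}
\end{Maintheorem}

The main theorem of \cite{DLMS}, their Theorem E, is the case of (ii) in which $K=\Q(\ii)$ and the sequence is dilated. Its model \cite[Theorem B]{BR} concerns the intervals $\{1,\dots,N\}$. The strongest previous extension that we know of is in \cite{BG}. It covers sectors of $\G$ of angle at least $(\log N)^{-A}$, where $A$ is a small constant depending on $|\tau(\P)|$. Part (ii) reaches the angle $N^{-o(1)}$ for all these actions. Part (i) reaches balls whose radius does not grow with $N$, and both parts hold in every number field. We do not recover the explicit rate that \cite{BG} obtains when comparing a sector with a disc.

Theorem~\ref{thm:D} is sharp in two respects. The exponent $o(1)$ in Definition~\ref{def:ample} cannot be replaced by any positive constant, and $\kappa$ cannot be chosen independently of $\epsilon$; see Remark~\ref{rem:sharp}. Total positivity cannot be omitted either, as one sees by letting $n\in\Z\setminus\{0\}$ act on $\{-1,1\}$ through its sign.

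The harmonic analysis in the proof follows the scheme of \cite{MR1,MR2}. There the final input is Hal\'asz's theorem, which does not apply to $n\mapsto F(\tau(n)x)$. We replace it by two arguments that combine the Tur\'an--Kubilius inequality with an upper bound sieve. They need no information about the angular distribution of primes.

\subsection{Outline of the article}
Section~\ref{sec:background} fixes notation. Theorem~\ref{thm:D} is proved in Section~\ref{sec:main}, and the convergence statements of Theorems~\ref{thm:A} and~\ref{thm:C} in Section~\ref{sec:applications}. Section~\ref{sec:questions} records two questions. Appendix~\ref{app:estimates} proves the analytic estimates, and Appendix~\ref{app:counter} contains the counterexamples, including Theorem~\ref{thm:B}.

\section{Background}\label{sec:background}

\subsection{Notation}
All implied constants may depend on $K$. Put $V=K\otimes_\Q\R$, and let $\sigma$ run over the $d$ embeddings $K\to\C$, extended to $V$. For $v\in V$ set
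\[
\|v\|=\max_\sigma|\sigma(v)|,\qquad \NN(v)=\prod_\sigma|\sigma(v)|,\qquad |v|=\NN(v)^{1/d}\le\|v\|.
\]
Let $G$ be the multiplicative group of $V$. Its identity component $G^0$ consists of the totally positive elements. Normalize Lebesgue measure $\mathrm{d}v$ so that $\OO$ has covolume $1$, and give $G$ the Haar measure $\mathrm{d}^\times v=\mathrm{d}v/\NN(v)$.

By Dirichlet's unit theorem there is a compact set $\CC_0\subset\{g\in G:|g|=1\}$ such that every $y\in G$ has a unit multiple in $|y|\CC_0$. Hence the lattice $\OO/y$ has a fundamental domain of diameter $O(1/|y|)$. For an ideal $\fa$, distinct points of $\fa/y$ are at distance at least $\NN(\fa)^{1/d}/|y|$ in the norm $\|\cdot\|$. In particular,
\begin{equation}\label{eq:multiples}
|(\fa\cap B_M)\setminus\{0\}|\ll M^d/\NN(\fa).
\end{equation}
If $b$ is $\fa$-periodic, then, since $\NN(\fa)\in\fa$,
\begin{equation}\label{eq:periodic}
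\E_{n\in B_M}b(n)=\E_{n\in\OO/\fa}b(n)+O\big(\|b\|_\infty\NN(\fa)/M\big).
\end{equation}

For $b\colon\OO^*\to\C$ and $m\in\OO^*$ write $b_m(n)=b(mn)$. For $w\in C_c^\infty(G)$ and $y\in G$ write
\[
S_w(b;y)=\sum_{n\in\OO^*}\frac{b(n)w(n/y)}{\NN(n)}.
\]
There are $O_w(\NN(y))$ non-zero terms, and $\NN(n)\asymp_w\NN(y)$ in each. So for $|b|\le1$ and $\|g-1\|\le1/2$,
\begin{equation}\label{eq:lip}
S_w(b;y)\ll_w1,\qquad S_w(b;yg)-S_w(b;y)\ll_w\|g-1\|.
\end{equation}
Fix a smooth $\psi\ge0$ on $V$, supported in $\{\|v\|\le1\}$, with $\int\psi\dd v=1$. For $0<\eta\le1/2$ put
\[
\psi_\eta(g)=\eta^{-d}\NN(g)\,\psi\big((g-1)/\eta\big),\qquad A_\eta b(y)=S_{\psi_\eta}(b;y).
\]
Then $\int\psi_\eta\dx g=1$, and $A_\eta b(y)\ll\|b\|_\infty$ whenever $\eta|y|\ge1$.

\subsection{Characters and primes}
A unitary character $\chi$ of $G$ is a product of factors $|v_j|^{\ii t_j}\operatorname{sgn}(v_j)^{e_j}$ at the real places and $|v_j|^{\ii t_j}(v_j/|v_j|)^{m_j}$ at the complex places. Let $|\chi|$ be the largest of the numbers $|t_j|$ and $|m_j|$. We use the dual Haar measure $\mathrm{d}\chi$, for which $\{|\chi|\le T\}$ has measure $O(T^d)$ when $T\ge1$. Put $\widehat\psi_\eta(\chi)=\int\psi_\eta\overline\chi\dx g$. Then $\widehat\psi_\eta(\chi)=1+O(\eta|\chi|)$, and integration by parts in logarithmic coordinates gives
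\begin{equation}\label{eq:decay}
\widehat\psi_\eta(\chi)\ll(1+\eta|\chi|)^{-d-1},\qquad \int_Vw\chi\dd v\ll_w(1+|\chi|)^{-d-1}.
\end{equation}

A \emph{polynomial of length $M$} is a sum $R(\chi)=\sum b(n)\chi(n)/\NN(n)$, where $b$ is bounded and supported in $M\CC$ for a compact set $\CC\subset G$. The bound on $b$ and the set $\CC$ will depend only on $K$. By Lemma~\ref{lem:mean}, for $M,T\ge1$,
\begin{equation}\label{eq:mean}
\int_{|\chi|\le T}|R(\chi)|^2\dd\chi\ll1+(T/M)^d.
\end{equation}

Let $\PP\subset\P$ consist of one generator $p\in|p|\CC_0$ of each principal prime ideal, and let $\PP[Y,Y')=\{p\in\PP:Y\le|p|<Y'\}$. The \emph{weight} of a set $\QQ$ of primes is $\LL(\QQ)=\sum_{p\in\QQ}1/\NN(p)$. Let $h_K$ be the class number. Landau's prime ideal theorem for ideal classes \cite{La} gives, for $2\le Y\le Y'$,
\begin{equation}\label{eq:mertens}
\LL\big(\PP[Y,Y')\big)=\frac1{h_K}\log\frac{\log Y'}{\log Y}+O(1),\qquad \big|\PP[1,Y)\big|\ll\frac{Y^d}{\log Y}.
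\end{equation}
For a prime $p$ we also set
\[
e_p(n)=\frac{\NN(p)1_{p\mid n}-1}{\sqrt{\NN(p)-1}}.
\]
If $n$ is a uniformly random residue modulo a product of non-associate primes, the corresponding $e_p(n)$ are independent, with mean $0$ and variance $1$.

\subsection{Ample F{\o}lner sequences}

\begin{example}\label{ex:ample}
The following sequences are ample.
\begin{enumerate}[label=(\roman*)]
\item Any F{\o}lner sequence with $\Phi_N\subset B_{R_N}$ and $|\Phi_N|\gg R_N^d$. Here one lets $H_N$ grow slowly enough. This includes all dilated F{\o}lner sequences.
\item The translates $z_N+(\OO^*\cap t_NU)$, where $U\subset V$ is Jordan measurable of positive measure, $t_N\to\infty$ and $\|z_N\|\le t_N^{1+o(1)}$. Take $H_N=\sqrt{t_N}$.
\item Sectors in $\G$ of radius $N$ and angle $N^{-o(1)}$, in arbitrary directions. Take $H_N=\sqrt N$.
\end{enumerate}
\end{example}

We pass from balls to other sets by the following observation.

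\begin{lemma}\label{lem:folner}
Let $b\colon\OO\to\C$ be bounded by $2$, and let $E=\{z\in B_N:|\E_{n\in z+B_H}b(n)|>\epsilon\}$. If $\Phi\subset B_N$ is non-empty and $|(\Phi+h)\triangle\Phi|\le\epsilon|\Phi|$ for all $h\in B_H$, then
\[
\Big|\E_{n\in\Phi}b(n)\Big|\le3\epsilon+2|E\cap\Phi|/|\Phi|.
\]
\end{lemma}

\begin{proof}
The average differs by at most $2\epsilon$ from $\E_{z\in\Phi}\E_{h\in B_H}b(z+h)$. Split the outer average according to whether $z\in E$.
\end{proof}

\section{Proof of Theorem \ref{thm:D}}\label{sec:main}

We isolate the one property of $n\mapsto F(\tau(n)x)$ that matters. A \emph{ray} is a set of functions of the form $\{tb:t\ge0\}$. Let $\cA_k$ be the class of functions $a\colon\OO^*\to\C$, bounded by $1$, whose dilates $a_p$ with $p\in\P$ lie on at most $k$ rays. Given $a\in\cA_k$, colour each prime by one of the rays that contains $a_p$. If $p$ and $p'$ have the same colour, then one of $a_p,a_{p'}$ is $r$ times the other, for some $r\in[0,1]$. The class $\cA_k$ is preserved by each map $a\mapsto a_m$.

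When $|y|$ is large, define the long average
\[
\MM(a;y)=\E_{n\in\Delta(y)}a(n),\qquad \Delta(y)=\{n\in\OO: n/y\in G^0,\ \|n/y\|\le1\}.
\]
For $K=\Q(\ii)$, the set $\Delta(y)$ is the punctured disc of radius $|y|$.

\begin{theorem}\label{thm:compare}
Let $k\in\N$.
\begin{enumerate}[label=(\roman*)]
\item Let $w\in C_c^\infty(G^0)$ satisfy $\int w\dx g=1$, and let $\CC\subset G^0$ be compact. As $|y|\to\infty$,
\[
S_w(a;yg)=\MM(a;y)+o(1)\quad\text{uniformly in $a\in\cA_k$ and $g\in\CC$.}
\]
\item For every $\epsilon>0$ there are $\kappa>0$ and $H_0$ with the following property. If $a\in\cA_k$ and $H_0\le H\le\sqrt N$, then all but at most $H^{-\kappa}|B_N|$ points $z\in B_N$ satisfy $|z|\ge\sqrt N$ and
\[
\Big|\E_{n\in z+B_H}a(n)-\MM(a;z)\Big|\le\epsilon.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:D} assuming Theorem \ref{thm:compare}]
We may assume $|F|\le1$. Put $a(n)=F(\tau(n)x)$. Since $a_p$ depends only on $\tau(p)$, we have $a\in\cA_k$ with $k=|\tau(\P)|$.

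Let $T$ be divergent and put $a'(n)=F(T\tau(n)x)$. Take a finite set $\QQ$ of pairwise non-associate, totally positive primes with $\tau(p)=T$. For $p\in\QQ$ we have $a_p=a'$ and $1/p\in G^0$. Lemma~\ref{lem:TK} and Theorem~\ref{thm:compare}(i), both with $w=\psi_{1/2}$, therefore give
\[
\LL(\QQ)\limsup_{|y|\to\infty}\ \sup_{x\in X}|\MM(a';y)-\MM(a;y)|^2\ll1.
\]
The weight $\LL(\QQ)$ can be arbitrarily large, so the upper limit is $0$. This holds for every $F$. Hence, if $|y_i|\to\infty$ and $x_i\in X$, every weak$^*$ limit of the measures $\E_{n\in\Delta(y_i)}\delta_{\tau(n)x_i}$ is invariant under all divergent maps, and so equals $\mu$. Thus $\MM(a;y)\to\int F\dd\mu$ as $|y|\to\infty$, uniformly in $x$.

Theorem~\ref{thm:compare}(ii) now gives part (i) for $H\le\sqrt N$. For $\sqrt N<H\le N$, let $E\subset B_{2N}$ be the exceptional set for the radius $\sqrt H$. Apply Lemma~\ref{lem:folner} at this radius, with $b=a-\int F\dd\mu$ and $\Phi=z+B_H$. At most $|E|/\epsilon$ points $z$ have $|E\cap(z+B_H)|>\epsilon|B_H|$, so (i) follows after adjusting $\epsilon$ and $\kappa$.

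For part (ii), use (i) with the radii $H_N\le R_N$. The exceptional set has at most $H_N^{-\kappa}|B_{R_N}|=o(|\Phi_N|)$ elements, and Lemma~\ref{lem:folner} applies again.
\end{proof}

\subsection{Roadmap of the proof of Theorem \ref{thm:compare}}

Part (i), which deals with characters of bounded size, is proved in Section~\ref{sec:slow}. Large characters are handled one at a time by the next lemma.

\begin{lemma}\label{lem:large}
Let $k\in\N$, $w\in C_c^\infty(G)$, $0<\epsilon<1$ and $0<\nu\le1/(100d)$. There are $\nu'\in(0,\nu)$ and $T_0,N_0\ge1$ with the following property. Suppose that $N\ge N_0$, that $|b|\le1$, and that the functions $b_p$ with $p\in\PP[N^{\nu'},N^\nu)$ lie on at most $k$ rays. Then
\[
|S_w(b\chi;y)|\le\epsilon\qquad\text{whenever }|y|\ge\sqrt N\text{ and }T_0\le|\chi|\le N.
\]
\end{lemma}

The method of Matom\"aki and Radziwi{\l}{\l} turns this into control of all large characters together.

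\begin{lemma}\label{lem:core}
For $k\in\N$ and $\epsilon>0$ there are $\delta\in(0,1/2)$, $\kappa>0$ and $H_0$ with the following property. If $a\in\cA_k$, $y\in G$, $0<\eta\le\delta$ and $H:=\eta|y|\ge H_0$, then
\[
\big\{z\in G:\ \|z/y-1\|\le1/2,\ |A_\eta a(z)-A_\delta a(z)|>\epsilon\big\}
\]
has Haar measure at most $H^{-\kappa}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:compare}(ii) from part (i) and Lemma \ref{lem:core}]
Take $\delta$ and $\kappa$ from Lemma~\ref{lem:core}, and put
\[
\eta=\sqrt H/N,\qquad \mathcal R=\{y\in V: \tfrac12NH^{-1/4}\le|\sigma(y)|\le2N\text{ for all }\sigma\}.
\]
On $\mathcal R$ we have $\eta|y|\ge H^{1/4}/2$ and $|y|\ge\sqrt N$. The region $\mathcal R$ is covered by $O((\log H)^d)$ sets of the form $\{z:\|z/y-1\|\le1/2\}$ with $y\in\mathcal R$. So the set $E\subset\mathcal R$ on which $|A_\eta a-A_\delta a|>\epsilon$ has Lebesgue measure $O(N^d(\log H)^dH^{-\kappa/4})$.

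Let $\mathcal B(z)=\{y\in V:\|y-z\|\le H\}$. Discard the $O(N^dH^{-1/4})$ points $z\in B_N$ for which $\mathcal B(z)\not\subset\mathcal R$. Discard also those for which $E$ fills more than a proportion $\epsilon$ of $\mathcal B(z)$. By Fubini's theorem their number is $O(\epsilon^{-1}N^d(\log H)^dH^{-\kappa/4})$. For any remaining $z$ and $y\in\mathcal B(z)$ we have $\|y/z-1\|\le1/2$, so part (i) gives $A_\delta a(y)=\MM(a;z)+O(\epsilon)$ once $H_0$ is large. Hence the mean of $A_\eta a$ over $\mathcal B(z)$ is $\MM(a;z)+O(\epsilon)$.

The coefficient of $a(n)$ in $\int_{\mathcal B(z)}A_\eta a(y)\dd y$ is $\NN(n)^{-1}\int_{\mathcal B(z)}\psi_\eta(n/y)\dd y$. With the integral extended to all of $G$, this would be $\int\psi_\eta(g)\NN(g)^{-1}\dx g=1+O(\eta)$. So the coefficient is always $O(1)$. It is $1+O(\eta)$ if $\|n-z\|\le H-4\sqrt H$, and it is $0$ if $\|n-z\|>H+4\sqrt H$. The same mean therefore equals $\E_{n\in z+B_H}a(n)+O(H^{-1/2})$. The result follows on decreasing $\epsilon$ and $\kappa$.
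\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}(i)}\label{sec:slow}

As in \cite{BR,DLMS}, we use the Tur\'an--Kubilius inequality to compare different primes. Instead of matching primes with almost primes, we show that ratios of primes of one colour produce periods of the limiting averages.

We first claim that for fixed $w\in C_c^\infty(G)$ and $g\in G^0$,
\begin{equation}\label{eq:slow}
\sup_{a\in\cA_k}|S_w(a;yg)-S_w(a;y)|\to0\qquad\text{as }|y|\to\infty.
\end{equation}
Take $a^{(i)}\in\cA_k$ and $|y_i|\to\infty$. By \eqref{eq:lip} and a diagonal argument, we may assume that every $p\in\PP$ has an eventually constant colour and that the limits
\[
u(z)=\lim_iS_w(a^{(i)};y_iz),\qquad u_p(z)=\lim_iS_w(a^{(i)}_p;y_iz)
\]
exist for all $z\in G$ and $p\in\PP$. They inherit the bounds \eqref{eq:lip}, uniformly in $p$. If $p$ and $p'$ have the same colour, one of $u_p,u_{p'}$ is $r$ times the other, with $r\in[0,1]$. It suffices to show that the closed subgroup
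\[
\Gamma=\{g\in G:u(gz)=u(z)\text{ for all }z\in G\}
\]
contains $G^0$.

Let $(z_l)$ be dense in $G$, and put $\xi(p)=\sum_l2^{-l}|u_p(z_l/p)-u(z_l)|^2$. By Lemma~\ref{lem:TK}, $\sum_p\xi(p)/\NN(p)<\infty$. Choose $c_p\to\infty$ with $\sum_pc_p\xi(p)/\NN(p)<\infty$, and let $\PP'=\{p\in\PP:c_p\xi(p)\le1\}$. Then $\LL(\PP\setminus\PP')<\infty$. By equicontinuity, $u_p(\cdot/p)\to u$ locally uniformly as $|p|\to\infty$ in $\PP'$.

Suppose that $p_t,p_t'\in\PP'$ tend to infinity, that they have the same colour, and that $p_t/p_t'\to g\in G$. We show that $g\in\Gamma$. After passing to a subsequence and possibly exchanging $p_t$ with $p_t'$, we have $u_{p_t}=r_tu_{p_t'}$ with $r_t\to r\in[0,1]$. Then
\[
u(z)=\lim_tu_{p_t}(z/p_t)=\lim_tr_t\,u_{p_t'}\Big(\frac{zp_t'/p_t}{p_t'}\Big)=r\,u(z/g).
\]
Comparing supremum norms shows that $u=0$ or $r=1$. In both cases $g\in\Gamma$.

Assume that $\Gamma$ does not contain $G^0$. Then $\Gamma$ is not open, so it has measure zero by Steinhaus's theorem. The ratios of primes in $\PP[Y,eY)$ lie in a compact set $\CC'$ that is independent of $Y$. Apply Lemma~\ref{lem:sieve}(i) to $\Gamma\cap\CC'$ with $\theta=1/(2kh_K)$, and let $\mathcal U$ be the resulting open set. By the previous paragraph, for large $Y$ any two primes of one colour in $\PP'\cap\PP[Y,eY)$ have their ratio in $\mathcal U$. Hence
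\[
\LL\big(\PP'\cap\PP[Y,eY)\big)\le\frac1{2h_K\log Y}.
\]
Summing over $Y=e^j$ contradicts \eqref{eq:mertens}. This proves \eqref{eq:slow}. By \eqref{eq:lip}, the convergence is uniform for $g$ in compact subsets of $G^0$.

Now let $w,w'\in C_c^\infty(G^0)$ both have integral $1$. Then
\[
S_{w*w'}(a;y)=\int w'(g)S_w(a;yg)\dx g=S_w(a;y)+o(1),
\]
so by symmetry $S_w(a;y)=S_{w'}(a;y)+o(1)$. Finally, let $w'$ be a smooth approximation to the normalized restriction of $\NN$ to $\{g\in G^0:\|g\|\le1\}$. The lattice $\OO/y$ has a fundamental domain of diameter $O(1/|y|)$. So for large $|y|$ the difference $S_{w'}(a;y)-\MM(a;y)$ is as small as we wish, uniformly over $|a|\le1$. \qed

\subsection{Proof of Lemma \ref{lem:large}}

The point is that finitely many phases cannot follow a character that winds around the circle. The same principle is used in \cite{BG}, together with Hal\'asz's theorem.

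Suppose that $S=S_w(b\chi;y)$ has $|S|>\epsilon$. Let $\theta>0$ be small. Call $p\in\PP[N^{\nu'},N^\nu)$ \emph{aligned} if
\[
|\chi(p)S_w(b_p\chi;y/p)-S|\le\theta\epsilon.
\]
These primes have $\NN(p)\le N^{1/100}\le|y|^{1/10}$. By Lemma~\ref{lem:TK} applied to $b\chi$, those that are not aligned have weight $O_w((\theta\epsilon)^{-2})$.

Let $p,p'$ be aligned primes with $\|p/p'-1\|\le\theta\epsilon$ and with $b_p,b_{p'}$ on one ray. Say $b_{p'}=rb_p$ with $r\in[0,1]$; the other case is symmetric. The bounds \eqref{eq:lip} do not depend on $\chi$, so
\[
S=r\chi(p')S_w(b_p\chi;y/p')+O(\theta\epsilon)=r\chi(p'/p)S+O_w(\theta\epsilon).
\]
Thus $|r\chi(p'/p)-1|\ll_w\theta$, and therefore $|\chi(p')-\chi(p)|\ll_w\theta$.

Apply Lemma~\ref{lem:sieve}(ii) to each ray, with $A=1/\nu'$. If $T_0$ and $N_0$ are large in terms of $\theta,\epsilon,\nu'$ and $w$, then for every $Y\ge N^{\nu'}$ the aligned primes in $\PP[Y,eY)$ have weight $O_w(k\theta/\log Y)$. Summing over $Y$ and using \eqref{eq:mertens} gives
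\[
h_K^{-1}\log(\nu/\nu')\le O_w\big(k\theta\log(\nu/\nu')\big)+O_{w,k}\big((\theta\epsilon)^{-2}\big).
\]
The implied constants do not depend on $\theta$ or $\nu'$. Choosing first $\theta$ and then $\nu'$ small enough, we reach a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:core}}

Steps 3 and 4 adapt \cite{MR1}. The use of two large prime factors to obtain a pointwise bound, in Step 5, follows \cite{MR2}.

Implied constants may depend on $k$. We assume that $\epsilon$ is small and that $H_0$ is large in terms of all parameters chosen from $\epsilon$. It is enough to obtain an error $O(\epsilon)$ outside a set of measure $O_\epsilon(H^{-\kappa})$.

Put $N=|y|$, so that $N\ge H$. Replacing $a$ by its dilate by a unit, we may assume that $y\in N\CC_0$. Let $\CC_1=\{g:\|g-1\|\le1/2\}$, so that the points $z$ under consideration lie in $N\CC_0\CC_1$. Put $\phi=\psi_{1/2}$. Fix $w_2\in C_c^\infty(G)$ with $0\le w_2\le1$, and set $w_1=\phi*w_2$ and $w_0=\phi*w_1$. We take $w_2$ equal to $1$ on so large a set that $w_0=1$ on $\CC_0\CC_1\CC_1$.

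\medskip\noindent\emph{Step 1: ranges of primes.}
With $c(\cdot)$ as in Lemma~\ref{lem:weyl}, let
\[
L=1/\epsilon,\qquad \nu=e^{-2L}/(100d),\qquad \alpha=\nu\,c(4/\nu)/100.
\]
A small number $\epsilon'>0$, depending only on $\epsilon,k,K$, is specified in Step 5. Let $\nu'$ and $T_0$ come from Lemma~\ref{lem:large} for $k,w_2,\epsilon',\nu$, and put $\delta=\epsilon T_0^{-d-1}$.

Define $x_1=\nu'e^{-L}\log H$ and $x_{j+1}=x_j^2$. Let $J$ be the least index with $x_J\ge(\log\log N)^2$. For $j\le J$ put
\[
P_j=\exp(x_j),\qquad P_j'=\exp\big(x_je^{Lj^2}\big).
\]
Since $H_0$ is large, $\log P_j'\le x_j^{3/2}$ for every $j\le J$. Also $P_J'\le N^{\nu'}$. Indeed $P_1'=H^{\nu'}$, and if $J\ge2$ then $\log P_J'\le(\log\log N)^6$. We add two more ranges:
\[
P_{J+1}=N^\nu,\qquad P_{J+1}'=P_{J+2}=N^{\nu e^L},\qquad P_{J+2}'=N^{1/(100d)}.
\]
The sets $\PP_j=\PP[P_j,P_j')$, $1\le j\le J+2$, are disjoint from one another and from $\PP[N^{\nu'},N^\nu)$. By \eqref{eq:mertens}, their weights $L_j$ satisfy $\sum_j1/L_j\ll\epsilon$. Since $P_1$ is a fixed power of $H$, it suffices to save a power of $P_1$.

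Let $\omega_j(n)$ be the number of $p\in\PP_j$ that divide $n$, and let
\[
\cS=\{n\in\OO:\omega_j(n)\ge1\text{ for all }j\le J+2\}.
\]

\medskip\noindent\emph{Step 2: restriction to $\cS$.}
The indicator $b$ of $\OO\setminus\cS$ is at most the periodic function $\beta=\sum_j(1-\omega_j/L_j)^2$. Over a period, $\omega_j$ is a sum of independent Bernoulli variables. Its variance is at most $L_j$, and its fourth central moment is $O(L_j^2)$. So $\beta$ has mean $O(\epsilon)$ and mean square $O(1)$. Subtracting the mean leaves
\[
\beta_0=\sum_q\gamma_qe_q,\qquad\sum_q\gamma_q^2\ll1.
\]
Here $q$ is a prime or a product of two distinct primes from some $\PP_j$, and $e_q=\prod_{p\mid q}e_p$.

For any function $f$ on $\OO$ write $f^\flat(n)=\E_{h\in B_{P_1/3}}f(n+h)$. Distinct $h,h'\in B_{P_1/3}$ are incongruent modulo each of our primes. Over a period, the mean of $e_q(n+h)e_{q'}(n+h')$ is $0$ if $q\ne q'$. If $q=q'$ and $h\neq h'$, it is $\prod_{p\mid q}(1-\NN(p))^{-1}=O(1/P_1)$. Hence $\beta_0^\flat$ has mean square $O(1/P_1)$ over a period.

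The same bound holds over $B_M$ for $M\asymp N$. Indeed, there are $O(N^{4/100})$ pairs $q,q'$, and each product $e_q(n+h)e_{q'}(n+h')$ is bounded by $N^{2/100}$ and periodic modulo an ideal of norm at most $N^{4/100}$. The total error from \eqref{eq:periodic} is thus $O(N^{-9/10})$.

For $\eta'\in\{\eta,\delta\}$ and $z\in N\CC_0\CC_1$, the smoothness of $\psi$ gives
\[
A_{\eta'}b(z)=A_{\eta'}b^\flat(z)+O(P_1/H)\le O(\epsilon)+A_{\eta'}|\beta_0^\flat|(z).
\]
The Haar integral of the last term over these $z$ is $O(\E_{n\in B_M}|\beta_0^\flat(n)|)=O(P_1^{-1/2})$, for a suitable $M\asymp N$. So, outside a set of measure $O_\epsilon(P_1^{-1/2})$, replacing $a$ by $a1_{\cS}$ changes $A_\eta a(z)$ and $A_\delta a(z)$ by $O(\epsilon)$.

\medskip\noindent\emph{Step 3: factorization.}
Put $D(\chi)=S_{w_0}(a1_{\cS}\chi;N)$ and $W=\widehat\psi_\eta-\widehat\psi_\delta$. By Fourier inversion, for $z\in N\CC_0\CC_1$,
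\[
A_\eta(a1_{\cS})(z)-A_\delta(a1_{\cS})(z)=\int D(\chi)W(\chi)\overline{\chi(z)}\dd\chi.
\]
By Plancherel's theorem and Chebyshev's inequality, it suffices to find a decomposition
\begin{equation}\label{eq:goal}
DW=D_1+D_2,\qquad \int|D_1|\dd\chi\ll\epsilon,\qquad\int|D_2|^2\dd\chi\ll_\epsilon P_1^{-2\alpha}.
\end{equation}
We have $W(\chi)\ll\delta|\chi|$ and $W(\chi)\ll(1+\eta|\chi|)^{-d-1}$. Summing \eqref{eq:mean} over dyadic ranges gives $\int_{|\chi|>N}|DW|^2\ll H^{-2}$, so this range goes into $D_2$.

Fix $j$, and let $\cS_j$ be defined like $\cS$ but without the condition on $\omega_j$. Ramar\'e's identity
\[
a(n)1_{\cS}(n)=\sum_{pm=n,\ p\in\PP_j}\frac{a(pm)1_{\cS_j}(m)}{1+\omega_j(m)}
\]
holds unless $p^2\mid n$ for some $p\in\PP_j$. Both sides are always bounded by $1$. For each colour $c$ that occurs in $\PP_j$, choose $p_c\in\PP_j$ such that $a_p=r(p)a_{p_c}$, with $r(p)\in[0,1]$, for all $p\in\PP_j$ of that colour. We also have $w_0(pm/N)=\int\phi(p/g)w_1(mg/N)\dx g$. Together these give
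\begin{equation}\label{eq:factor}
D=\int_{\Sigma_j}Q_sR_s\dd s+E_j,\qquad \int_{|\chi|\le N}|E_j|^2\dd\chi\ll1/P_j.
\end{equation}
Here $\Sigma_j$ consists of the pairs $s=(c,g)$ for which $\phi(p/g)\ne0$ for some $p\in\PP_j$. It carries the product of counting measure and Haar measure, and
\[
Q_s(\chi)=\sum_{p\in\PP_j\text{ of colour }c}\frac{r(p)\phi(p/g)\chi(p)}{\NN(p)},\qquad
R_s(\chi)=S_{w_1}\Big(\frac{a_{p_c}1_{\cS_j}}{1+\omega_j}\,\chi;\ \frac Ng\Big).
\]
The error $E_j$ is a polynomial of length $N$. By \eqref{eq:multiples} it has $O(N^d/P_j)$ terms, so its bound follows from Lemma~\ref{lem:mean}.

Write $Y_s=|g|$, which lies in $[P_j/2,2P_j']$. Then $Q_s$ has length $Y_s$ and $R_s$ has length $N/Y_s$. For every $Y$, the set $\{s\in\Sigma_j:Y\le Y_s<eY\}$ has measure $O(1)$.

\medskip\noindent\emph{Step 4: characters at which a sum over primes is small.}
For $1\le j\le J$ put $\alpha_j=\alpha(2-1/j)$ and
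\[
\Theta_j(\chi)=\int_{\Sigma_j}Y_s^{2\alpha_j}|Q_s(\chi)|^2\dd s.
\]
Let $U_0=\{|\chi|\le N\}$ and $U_j=\{\chi\in U_{j-1}:\Theta_j(\chi)>1\}$. We claim that if $2P_j'\le Y\le N$ and $R$ has length $N/Y$, then
\begin{equation}\label{eq:amplify}
\int_{U_j}|R|^2\dd\chi\ll(YP_j')^{2\alpha_j}\,Y^{O(\log\log Y/x_j)}.
\end{equation}

To prove this, let $m\ll\log Y$ be the measure of $\Sigma_j$, and put
\[
Z_s=2mY_s^{2\alpha_j}|Q_s|^2,\qquad \ell_s=\lceil\log Y/\log Y_s\rceil\ll(\log Y)/x_j.
\]
At a point of $U_j$ the average of $Z_s$ over $\Sigma_j$ exceeds $2$. So the average of $Z_s1_{Z_s>1}$ exceeds $1$, and so does the average of $Z_s^{\ell_s}$. It is therefore enough to bound $\int_{U_0}Z_s^{\ell}|R|^2$ for a single $s$, with $\ell=\ell_s$.

Let $M=Y_s^\ell N/Y$, so that $M\ge N$, and write $Q_s^\ell R=\sum b(n)\chi(n)/\NN(n)$. For some $C=O(1)$, the sum is supported on $C^{-\ell}M\le|n|\le\|n\|\le C^\ell M$, and $|b(n)|\le C^\ell t(n)$. Here $t(n)$ counts the $\ell$-tuples of primes occurring in $Q_s$ whose product divides $n$. The least common multiple of two such products has at most $2\ell$ prime factors, and it arises from at most $(2\ell)^{2\ell}$ pairs of tuples. By \eqref{eq:mertens} the primes occurring in $Q_s$ have weight at most $1/2$, so the reciprocal norms of all their products add up to at most $2$. Now \eqref{eq:multiples} gives
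\[
\sum_{0<\|n\|\le C^\ell M}t(n)^2\ll(2\ell)^{2\ell}(C^\ell M)^d.
\]
By Lemma~\ref{lem:mean}, $\int_{U_0}|Q_s^\ell R|^2\le(C'\ell)^{2\ell}$ with $C'=O(1)$. Since $Y_s^\ell\le2YP_j'$ and $m,\ell\ll\log Y$, the claim \eqref{eq:amplify} follows.

Taking $j=J$, $Y=N$ and $R=1$, and recalling that $x_J\ge(\log\log N)^2$, we find that
\begin{equation}\label{eq:UJ}
U_J\text{ has measure at most }N^{9\alpha}.
\end{equation}

On $U_{j-1}\setminus U_j$ we have $\Theta_j\le1$. There \eqref{eq:factor} and the Cauchy--Schwarz inequality give
\[
|D-E_j|^2\le\int_{\Sigma_j}Y_s^{-2\alpha_j}|R_s|^2\dd s.
\]
For $j=1$ we have $Y_s\le H=\eta N$, so \eqref{eq:mean} and the decay of $W$ give $\int|R_sW|^2\ll1$. Hence $\int_{U_0\setminus U_1}|DW|^2\ll_\epsilon P_1^{-2\alpha}$.

For $2\le j\le J$ and $s\in\Sigma_j$ we have $\log P_{j-1}'\ll x_{j-1}^{-1/2}\log Y_s$ and $\log\log Y_s\ll\log x_{j-1}$. Also $\alpha_j-\alpha_{j-1}\ge\alpha/j^2$. Since $H_0$ is large, \eqref{eq:amplify} yields
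\[
\int_{U_{j-1}}|R_s|^2\dd\chi\ll Y_s^{2\alpha_{j-1}+O(x_{j-1}^{-1/2})}\le Y_s^{2\alpha_j-\alpha/j^2}.
\]
Integrating over $s$ and summing over $j$, we obtain
\[
\int_{U_1\setminus U_J}|DW|^2\dd\chi\ll\sum_{j\ge2}\Big(\frac{j^2}\alpha e^{-\alpha x_j/j^2}+e^{-x_j}\Big)\ll_\epsilon\frac1{P_1}.
\]
So everything outside $U_J$ goes into $D_2$.

\medskip\noindent\emph{Step 5: the remaining characters.}
Since $D\ll1$, we have $\int_{|\chi|\le T_0}|DW|\ll\delta T_0^{d+1}=\epsilon$. This part of $U_J$ goes into $D_1$.

Let $U=U_J\cap\{|\chi|>T_0\}$. Carrying out the factorization of Step 3 in both $\PP_{J+1}$ and $\PP_{J+2}$ gives
\[
D=\int_{\Sigma_{J+1}}\int_{\Sigma_{J+2}}Q_sQ_{s'}R_{s,s'}\dd s'\dd s+E,\qquad\int_{U_0}|E|^2\dd\chi\ll1/P_1.
\]
For $s=(c,g)$ and $s'=(c',g')$ we have $R_{s,s'}(\chi)=S_{w_2}(b\chi;N/(gg'))$, where
\[
b(m)=\frac{a(p_cp_{c'}m)\prod_{j\le J}1_{\omega_j(m)\ge1}}{(1+\omega_{J+1}(m))(1+\omega_{J+2}(m))},\qquad p_c\in\PP_{J+1},\quad p_{c'}\in\PP_{J+2}.
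\]
Multiplication by $p\in\PP[N^{\nu'},N^\nu)$ changes none of the $\omega_j$. So the corresponding $b_p$ lie on at most $k$ rays. Also $|N/(gg')|\ge\sqrt N$. By Lemma~\ref{lem:large}, $|R_{s,s'}|\le\epsilon'$ on $U$.

Both $Y_s$ and $Y_{s'}$ are at least $N^\nu/2$. By \eqref{eq:UJ} and the choice of $\alpha$, Lemma~\ref{lem:sieve}(iii) applies to $Q_s$ and $Q_{s'}$ with $A=2/\nu$. By the Cauchy--Schwarz inequality,
\[
\int_U|D-E|\dd\chi\ll_\epsilon\epsilon'\int_{\Sigma_{J+1}}\frac{\mathrm ds}{\log Y_s}\int_{\Sigma_{J+2}}\frac{\mathrm ds'}{\log Y_{s'}}\ll\epsilon'L^2.
\]
The implied constants do not depend on $\epsilon'$. We choose $\epsilon'$ so that this integral is at most $\epsilon$. On $U$, put $(D-E)W$ into $D_1$ and $EW$ into $D_2$. This establishes \eqref{eq:goal}. \qed

\section{Applications}\label{sec:applications}

\subsection{Proof of the convergence statements in Theorem \ref{thm:A}}
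Let $f$ be admissible. Then $|f|\le1$ and $f_p=f(p)f$, so $f\in\cA_k$ for some $k$. By \eqref{eq:DLMS} for discs, $\MM(f;y)\to P(f)$ as $|y|\to\infty$. Theorem~\ref{thm:compare}(ii) therefore gives, for each $\epsilon>0$, constants $\kappa$ and $H_0$ such that
\begin{equation}\label{eq:fMR}
\Big|\Big\{z\in B_R:\Big|\E_{n\in z+B_{H_1}}f(n)-P(f)\Big|>\epsilon\Big\}\Big|\le H_1^{-\kappa}|B_R|\qquad(H_0\le H_1\le\sqrt R).
\end{equation}

The set $\Psi_N$ fills a positive proportion of a ball $B_R$ with $R\asymp t_N$. So for a large fixed $H_1$,
\[
\limsup_{N\to\infty}\E_{z\in\Psi_N}\Big|\E_{n\in z+B_{H_1}}f(n)-P(f)\Big|\le2\epsilon.
\]
The same holds with $z+t$ in place of $z$, for any fixed $t\in\G$. As $H\to\infty$, the average of $f$ over $z+\Phi_H$ differs by $o(1)$ from $\E_{t\in\Phi_H}\E_{n\in z+t+B_{H_1}}f(n)$, uniformly in $z$. Part (i) follows.

If $|z_N|\le t_N^{1+o(1)}$, apply \eqref{eq:fMR} with $R=t_N^{1+o(1)}$ and $H_1=t_N^{1/3}$. The exceptional set has $o(|\Psi_N|)$ elements, and Lemma~\ref{lem:folner} gives the first assertion of (ii). The second assertion is proved in Appendix~\ref{app:counter}. \qed

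\begin{remark}
Suppose that $f$ meets the other conditions for admissibility but $f(\ii)\ne1$. Then its averages over discs vanish, and the same proof gives these conclusions with $0$ in place of $P(f)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:C}}
The formula $\tau(n)=T^{\Omega(\NN(n))}$ defines a homomorphism with $\tau(\P)\subset\{T,\dots,T^d\}$. The prime ideals that have a totally positive generator have infinite weight, by the prime ideal theorem for narrow ideal classes \cite{La}. Those of residue degree at least $2$ have finite weight. So $T$ is the only divergent map, and Theorem~\ref{thm:D}(ii) applies. \qed

\section{Open questions}\label{sec:questions}

After Theorem~\ref{thm:B}, the question of Frantzikinakis and Host can have a positive answer only for products of linear and quadratic forms. We cannot decide the following case.

\begin{question}
Does $\E_{1\le m,n\le N}f\big((m^2+n^2)(m^2+2n^2)\big)$ converge for every bounded completely multiplicative $f\colon\N\to\R$?
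\end{question}

Our proof gives an extremely small exponent $\kappa$.

\begin{question}
For a fixed field and a fixed value of $|\tau(\P)|$, can one take $\kappa=\epsilon^{O(1)}$ in Theorem~\ref{thm:D}(i)?
\end{question}

\appendix

\section{Some estimates}\label{app:estimates}

\begin{lemma}[Mean value estimate]\label{lem:mean}
If $b$ is supported on $B_Y\setminus\{0\}$ and $Y,T\ge1$, then
\[
\int_{|\chi|\le T}\Big|\sum_nb(n)\chi(n)\Big|^2\dd\chi\ll(T+Y)^d\sum_n|b(n)|^2.
\]
\end{lemma}

\begin{proof}
Distinct $n,n'$ in the support satisfy $\|n/n'-1\|\ge1/Y$, because some conjugate of $n-n'$ has modulus at least $1$. Let $\eta$ be a small constant multiple of $1/(T+Y)$. Then the functions $z\mapsto\psi_\eta(n/z)$ have disjoint supports, and $|\widehat\psi_\eta(\chi)|\ge1/2$ for $|\chi|\le T$. Apply Plancherel's theorem to $\sum_n b(n)\psi_\eta(n/z)$, and use $\int\psi_\eta^2\dx g\ll\eta^{-d}$.
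\end{proof}

The next lemma is Elliott's dual form \cite{El} of the Tur\'an--Kubilius inequality, in our setting.

\begin{lemma}\label{lem:TK}
Let $w\in C_c^\infty(G)$, $|b|\le1$ and $y\in G$. If $\QQ$ is a set of pairwise non-associate primes with $\NN(p)\le|y|^{1/10}$, then
\[
\sum_{p\in\QQ}\frac{|S_w(b_p;y/p)-S_w(b;y)|^2}{\NN(p)}\ll_w1.
\]
\end{lemma}

\begin{proof}
After multiplying by a unit, we may assume that $w(n/y)$ is supported in $B_M$ with $M\asymp_w|y|$. Put $f(n)=|B_M|\,b(n)w(n/y)/\NN(n)$, so that $f\ll_w1$. The term indexed by $p$ is at most $|\E_{n\in B_M}f(n)e_p(n)|^2$. By \eqref{eq:periodic}, each entry of the Gram matrix of the $e_p$ on $B_M$ differs by $O_w(M^{-7/10})$ from the corresponding entry of the identity. This matrix has $O_w(M^{1/10})$ rows, so its norm is $O_w(1)$. The result follows by duality.
\end{proof}

\begin{lemma}\label{lem:weyl}
For every $A\ge1$ there is $c(A)\in(0,1)$ such that, if $w\in C_c^\infty(G)$, $|y|\ge2$, $\NN(\fa)\le|y|^{1/2}$ and $|\chi|\le|y|^A$, then
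\[
\frac{\NN(\fa)}{\NN(y)}\sum_{n\in\fa}(w\chi)(n/y)=\int_Vw\chi\dd v+O_{w,A}\big(|y|^{-c(A)}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $|y|$ is large. Fix representatives $\fc$ of the ideal classes that are fractional ideals containing $1$. Then $\fa/y=\fc/(Yg)$ for some such $\fc$, some $g\in\CC_0$ and some real $Y\gg|y|^{1/2}$. Absorb $g$ into $w$; the bounds below are uniform over these translates. It remains to show that
\[
\frac{\NN(\fc)}{Y^d}\sum_{n\in\fc}(w\chi)(n/Y)=\int_Vw\chi\dd v+O(Y^{-c})\qquad\text{for }T:=|\chi|\le Y^{3A},
\]
with $c>0$ depending only on $A$ and $K$. If $T\le Y^{1/2}$, this is a Riemann sum, with error $O((1+T)/Y)$.

Let $T>Y^{1/2}$. The integral is negligible by \eqref{eq:decay}. Choose an integer $j$ with $Y^{-3/2}<TY^{-j}\le Y^{-1/2}$, so that $2\le j\le3A+2$. Locally $\chi=e^{\ii\varphi}$, where the real function $\varphi$ equals a constant plus $\sum_\sigma c_\sigma\log\sigma(v)$, with $\max|c_\sigma|\asymp T$. For real $t$,
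\[
\frac{\mathrm d^j}{\mathrm dt^j}\,\varphi\Big(\frac{n+t}Y\Big)=\pm(j-1)!\,TY^{-j}\,R\Big(\frac{n+t}Y\Big),\qquad R(v)=\frac1T\sum_\sigma\frac{c_\sigma}{\sigma(v)^j}.
\]
The maps $\sigma$ are linear coordinates on $V\otimes_\R\C$. So $R\prod_\sigma\sigma^j$ is a polynomial of bounded degree whose largest coefficient has size $\asymp1$. By the sublevel set estimate for polynomials, the set $\{|R|\le\lambda\}$ meets a fixed compact neighbourhood of $\operatorname{supp}w$ in measure $O(\lambda^{c_1})$, with $c_1=c_1(j,d)>0$.

Split $\fc$ into segments $\{n+1,\dots,n+M\}$ with $M=\lfloor Y^{9/10}\rfloor$, and keep those that meet $Y\operatorname{supp}w$. Along each, $w(\cdot/Y)$ and $R(\cdot/Y)$ vary by $O(Y^{-1/10})$, so we may treat $w$ as constant there. The segments on which $|R|\le Y^{-1/20}$ somewhere contain $O(Y^{d-c_1/20})$ points in total. On any other segment the $j$th derivative of the phase has a constant order of magnitude $\lambda$, with $Y^{-31/20}\ll\lambda\ll Y^{-1/2}$. Put $I=2^{j-1}$. Van der Corput's estimate \cite[Theorems 5.9, 5.11 and 5.13]{Ti} bounds the sum of $\chi$ over such a segment by
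\[
O\big(M\lambda^{1/(2I-2)}+M^{1-2/I}\lambda^{-1/(2I-2)}\big)=O\big(MY^{-1/(4I)}\big).
\]
Summing over the segments finishes the proof.
\end{proof}

In part (ii) of the next lemma it is essential that the constant $C$ does not depend on $A$.

\begin{lemma}\label{lem:sieve}
There is a constant $C$, depending only on $K$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Let $E\subset G$ be a compact set of measure zero, and let $\theta>0$. There is an open set $\mathcal U\supset E$ such that $\LL(\PP[Y,eY)\cap p_0\mathcal U)\le\theta/\log Y$ for all large $Y$ and all $p_0\in\PP[Y,eY)$.
\item Let $\theta,\lambda\in(0,1)$ and $A\ge1$. There are $T_0$ and $Y_0$ with the following property. Let $Y\ge Y_0$, $T_0\le|\chi|\le Y^A$ and $\QQ\subset\PP[Y,eY)$. If $|\chi(p)-\chi(p')|\le\theta$ for all $p,p'\in\QQ$ with $\|p/p'-1\|\le\lambda$, then $\LL(\QQ)\le C\theta/\log Y$.
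\item Let $Y$ be large, and let $Q$ be a polynomial of length $Y$ supported on $\PP$. If $U\subset\{|\chi|\le Y^A\}$ has measure at most $Y^{c(2A)/4}$, then $\int_U|Q|^2\dd\chi\ll_A(\log Y)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in G$ with $|y|$ large. Selberg's sieve \cite[Chapter 6]{IK}, applied to ideals, provides real weights $\lambda_\fa$ supported on $\NN(\fa)\le|y|^{1/4}$, with $\lambda_{\OO}=1$ and $|\lambda_\fa|\le1$, such that
\[
0<\rho:=\sum_{\fa,\fa'}\frac{\lambda_\fa\lambda_{\fa'}}{\NN(\fa\cap\fa')}\le\Big(\sum_{\NN(\fa)\le|y|^{1/4}}\frac1{\NN(\fa)}\Big)^{-1}\ll\frac1{\log|y|}.
\]
The function $\Lambda(n)=(\sum_{\fa\ni n}\lambda_\fa)^2$ is non-negative, and it equals $1$ at primes of norm greater than $|y|^{1/4}$. Over the support of the weights, $\sum1/\NN(\fa\cap\fa')\ll(\log|y|)^3$. So Lemma~\ref{lem:weyl} gives
\begin{equation}\label{eq:majorant}
\frac1{\NN(y)}\sum_n\Lambda(n)(w\chi)(n/y)=\rho\int_Vw\chi\dd v+O_{w,A}\big(|y|^{-c(A)/2}\big)\qquad(|\chi|\le|y|^A).
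\end{equation}

(i) Choose $w\ge0$ with very small integral and with $w\ge1$ on an open set $\mathcal U\supset E$. Apply \eqref{eq:majorant} with $y=p_0$ and $\chi=1$.

(ii) Fix $w\ge0$, depending only on $K$, with $w(p/Y)\ge1$ for $p\in\PP[Y,eY)$. Write $w$ as a finite sum of smooth functions $w_i\ge0$ such that $\|v/v'-1\|\le\lambda$ for all $v,v'\in\operatorname{supp}w_i$. For each $i$, the values $\chi(p/Y)$ with $p\in\QQ$ and $w_i(p/Y)\ne0$ lie in an arc of length $O(\theta)$. A multiple of a Fej\'er kernel gives a non-negative trigonometric polynomial $F_i$ that is at least $1$ on this arc, has degree $O(1/\theta)$, and has all coefficients $O(\theta)$. Since $|\chi^m|=|m||\chi|$, we can apply \eqref{eq:majorant} to each term, with $y=Y$ and with $2A$ in place of $A$. Together with \eqref{eq:decay}, this gives
\[
\sum_{p\in\QQ}w_i(p/Y)\le\sum_n\Lambda(n)w_i(n/Y)F_i(\chi(n/Y))\ll\frac{Y^d}{\log Y}\Big(\theta\int w_i\dd v+O_{w_i}(1/T_0)+o(1)\Big)
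\]
as $Y\to\infty$. Sum over $i$, and take $T_0$ and $Y_0$ large.

(iii) This is the duality argument of Hal\'asz and Montgomery. Take $w\ge0$ with $w(p/Y)\ge1$ at the primes occurring in $Q$. For $\xi\in L^2(U)$, insert the majorant $\Lambda(n)w(n/Y)$, expand the square, and use \eqref{eq:majorant} and \eqref{eq:decay}:
\[
\sum_p\Big|\int_U\xi(\chi)\chi(p)\dd\chi\Big|^2\ll_AY^d\iint|\xi(\chi)\xi(\chi')|\Big(\frac{\rho}{(1+|\chi\overline{\chi'}|)^{d+1}}+Y^{-c(2A)/2}\Big)\dd\chi\dd\chi'.
\]
The right side is $O_A(Y^d\|\xi\|_2^2/\log Y)$. By \eqref{eq:mertens}, the squared moduli of the coefficients of $Q$ sum to $O(Y^{-d}/\log Y)$. The claim follows by duality.
\end{proof}

\section{Counterexamples from large prime factors}\label{app:counter}

In this appendix $\OO$ is $\Z$ or $\G$, primes are taken up to units, and multiplicative functions equal $1$ on units.

\begin{lemma}\label{lem:counter}
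Let $(W_N)$ be non-empty finite multisets in $\OO^*$. Suppose that there are $C,c>0$ and $D_N\to\infty$, with $|W_N|\ll D_N$, such that:
\begin{enumerate}[label=(\alph*)]
\item for each prime $p$, the proportion of $W_N$ divisible by $p$ has upper limit at most $C/\NN(p)$;
\item a proportion at least $c$ of $W_N$ has a prime factor of norm greater than $D_N$.
\end{enumerate}
Then $\E_{n\in W_N}f(n)$ has no limit for some completely multiplicative $f$ with values in $\{0,1\}$. If also $\NN(n)\le D_N^2$ on $W_N$, the values can be taken in $\{-1,1\}$.
\end{lemma}

\begin{proof}
Choose one large prime factor of each element in (b), and let $E_N$ be the set of chosen primes. It has $O(D_N)$ elements, all of norm greater than $D_N$. Splitting at the norm $D_N\log D_N$ shows that $\LL(E_N)\ll\log\log D_N/\log D_N$, which tends to $0$.

We can therefore choose $N_1<N_2<\cdots$ inductively with three properties:
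\begin{itemize}
\item $\LL(E_{N_j})<2^{-j}c/(8C)$;
\item $D_{N_j}$ exceeds the norm of every element of $W_{N_i}$ for $i<j$;
\item less than a proportion $c/4$ of $W_{N_j}$ has a factor in $\bigcup_{i<j}E_{N_i}$.
\end{itemize}
The third can be arranged because of the first and (a).

Let $f(p)=0$ if $p\in E_{N_j}$ for some even $j$, and let $f(p)=1$ otherwise. The average of $f$ over $W_{N_j}$ is at least $1-c/4$ for odd $j$, and at most $1-c$ for even $j$.

Under the extra hypothesis, each element in (b) has exactly one prime factor of norm greater than $D_N$, counted with multiplicity. Using the value $-1$ in place of $0$, the two bounds become $1-c/2$ and $1-3c/2$.
\end{proof}

In both applications, condition (b) is verified by Chebyshev's method.

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:A}(ii)]
Pass to a subsequence on which $|z_N|\ge t_N^\theta$ for a fixed $\theta>1$. Let $W_N=z_N+\Psi_N$. Choose $D=D_N\asymp t_N^2$ larger than the norm of every difference of two elements of $W_N$. Condition (a) is clear.

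Since $U$ is Jordan measurable, the proportion of $W_N$ divisible by $q$ is $(1+o(1))/\NN(q)$, uniformly for $\NN(q)\le D/\log D$. It is $O(1/\NN(q))$ for all $\NN(q)\le D$. By Mertens' estimate, the average over $W_N$ of
\[
s(n)=\sum_{p^j\mid n,\ j\ge1,\ \NN(p^j)\le D}\log\NN(p)
\]
is at most $(1+o(1))\log D$. If $n\in W_N$ has no prime power divisor of norm greater than $D$, then $s(n)=\log\NN(n)\ge(\theta-o(1))\log D$. Such $n$ therefore form a proportion at most $1/\theta+o(1)$ of $W_N$.

For a prime $p$ with $\NN(p)\le D$, the least power of $p$ with norm greater than $D$ divides at most one element of $W_N$. These primes account for $O(D/\log D)=o(|W_N|)$ elements. So (b) holds for large $N$ with $c=(1-1/\theta)/2$, and Lemma~\ref{lem:counter} applies.
\end{proof}

\begin{remark}\label{rem:sharp}
Take $|z_N|\asymp t_N^\theta$ with $1<\theta<2$. Each prime of $E_N$ then divides exactly one element of $W_N$, and divides it once. Start from the function equal to $-1$ at every Gaussian prime, and reassign its signs on $E_{N_1},E_{N_2},\dots$ in turn. At stage $j$ we can make it $1$ on all the elements in (b), or $-1$ on all of them, without changing it elsewhere on $W_{N_j}$. One of the two choices gives an average of modulus at least $c$, and later stages do not affect this average.

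The resulting $f$ equals $-1$ at all primes outside a set of finite weight. So its action on $\{-1,1\}$ satisfies the hypotheses of Theorem~\ref{thm:D}, but the action does not equidistribute along $(W_N)$. With $H_N=\sqrt{t_N}$ and $R_N\asymp t_N^\theta$ we have $|W_N|\asymp R_N^2H_N^{-4(\theta-1)}$. Since $\theta$ can be arbitrarily close to $1$, the exponent $o(1)$ in Definition~\ref{def:ample} cannot be a positive constant. By Lemma~\ref{lem:folner}, the same examples rule out an absolute $\kappa$ in Theorem~\ref{thm:D}(i), even for $K=\Q(\ii)$ and $|\tau(\P)|\le2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $W_N$ be the multiset of values of $P$ on $[N]^2=\{1,\dots,N\}^2$, and let $D_N=N^2$. Condition (a) of Lemma~\ref{lem:counter} holds because $P$ has $O_P(p)$ zeros modulo $p$. If $P$ is cubic, its values are at most $D_N^2$ for large $N$. It remains to verify (b). Let $F$ be a primitive irreducible factor of $P$, of degree $e\ge3$. Implied constants may depend on $F$. For $v\in[N]^2$ put
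\[
s(v)=\sum_{p\le N^2,\ p\mid F(v)}\log p.
\]

We first show that the average of $s$ is at most $(2+o(1))\log N$, by a lattice argument of the kind used in \cite{Da}. The solutions of $p\mid F(v)$ form the union of $p\Z^2$ and $\varrho(p)\le e$ lattices of index $p$. The prime ideal theorem gives $\sum_{p\le x}\varrho(p)(\log p)/p=\log x+O(1)$. A lattice of index $p$ whose shortest non-zero vector has length $\lambda$ contains $N^2/p+O(N/\lambda+1)$ points of $[N]^2$. We sum these counts with the weights $\log p$.

The main terms give $2N^2\log N+O(N^2)$. The terms $O(1)$ and the lattices $p\Z^2$ give $O(N^2)$. The terms $N/\lambda$ with $\lambda>N/\sqrt{\log N}$ give $O(N^2\sqrt{\log N})$. Finally, a non-zero vector $u$ of length at most $N$ has $0<|F(u)|\ll N^e$, so the lattices containing it have total weight $O(\log N)$. The remaining terms thus contribute
\[
\ll\sum_{0<|u|\le N/\sqrt{\log N}}\frac{N\log N}{|u|}\ll N^2\sqrt{\log N}.
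\]
This proves the bound for the average of $s$.

Next we show that higher prime powers are negligible. The form $F$ has non-zero discriminant. So by Hensel's lemma, for each prime power $q$, the primitive $v$ with $q\mid F(v)$ lie in $O(1)$ lattices of index $q$. Each such lattice contains at most $2N^2/q+1$ primitive points of $[N]^2$. Indeed, when these points are ordered by slope, consecutive ones span with the origin non-overlapping triangles of area at least $q/2$.

Summing this bound with the weight $\log p$ over $q=p^j\le N^2$, $j\ge2$, gives $O(N^2)$. Applying it to the least power of each $p\le N^2$ that exceeds $N^2$ accounts for $O(N^2/\log N)$ points. Let $F_0(v)$ be the largest positive divisor of $F(v)$ with no prime factor greater than $N^2$. It follows that $\log F_0(v)\le s(v)+\sqrt{\log N}$ for all but $O(N^2/\sqrt{\log N})$ primitive $v\in[N]^2$. All but $o(N^2)$ points of $[N]^2$ have the form $tv'$ with $v'$ primitive and $t\le(\log N)^{1/4}$. Hence
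\[
\log F_0(v)\le s(v)+o(\log N)\qquad\text{for all but }o(N^2)\text{ points }v\in[N]^2.
\]

The real zero set of $F$ has measure zero, so $|F(v)|\ge N^e/\log N$ for all but $o(N^2)$ points. Outside these exceptional sets, $|F(v)|=F_0(v)$ forces $s(v)\ge(e-o(1))\log N$. By Markov's inequality this happens for a proportion at most $2/e+o(1)$ of the points. So (b) holds for large $N$ with $c=1/4$.
\end{proof}

\end{document}
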